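\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{,}{,}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}

\title{\textbf{A short proof of the smoothness of the Langevin transport map}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent St\'ephanovitch proved that the Langevin map from the standard Gaussian measure to the density $\exp(-\|x\|^2/2+a(x))$ is of class $C^{\beta+1}$ when $a$ is of class $C^\beta$ with an extra logarithmic factor. We give a short, self-contained proof for all $\beta\geq0$, based on one linear heat estimate and on the algebra property of H\"older norms. The argument also shows that the constants are dimension-free in operator norms, and that the logarithmic factor is not needed when $\beta$ is not an integer.
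\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

\paragraph*{Regularity of transport maps}
On a bounded domain, one expects a good transport map to have one more derivative than the densities it connects. Under suitable assumptions, this holds for the optimal map \citep{Caf92} and for the construction of \citet{DM90}. Bounds that are uniform over $\R^d$ are harder to obtain. The Lipschitz bound for the optimal map from the Gaussian measure to a log-Lipschitz perturbation is recent \citep{Gwo26}. The extension of the Dacorogna--Moser construction to $\R^d$ by \citet{CP26} gives global bounds of every order, but without the gain of a derivative.

\paragraph*{Transport maps from heat flows}
The Langevin map of \citet{KM12}, built on a flow also used by \citet{OV00}, moves mass along the Ornstein--Uhlenbeck evolution. Its Lipschitz constant is controlled by the time integral of the Jacobian of the velocity field. This principle has been applied to many targets \citep{Nee22,MS23,FMS24}, including H\"older perturbations with dimension-free constants \citep{Ste26}. Higher regularity, with the gain of one derivative, is the main theorem of \citet{Ste24}, recalled below as Theorem~\ref{thm:main}. Related estimates for the score function, on sets of large probability, are given in \citet{Ste25}.

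The proof in \citet{Ste24} expands the derivatives of the velocity into moments of tilted Gaussian measures. The fractional part of the regularity is then obtained in a long appendix, by comparing the tilted measures attached to two different points. We do not know of another proof.

\subsection{Contributions}

\subsubsection*{1. A short proof (Theorems \ref{thm:main} and \ref{thm:general})}
Up to a dilation, the Jacobian of the velocity is
\[
\nabla^2\log u=\frac{\nabla^2u}{u}-\frac{\nabla u\otimes\nabla u}{u^2},
\]
where $u$ solves the linear heat equation and is bounded below. We never differentiate this formula. Instead we estimate it as it stands, in a H\"older norm that is submultiplicative. The Jacobian of the flow then solves a linear equation in the same algebra. No tilted measure appears, and integer and fractional exponents are handled together.

The tools are classical. Measuring H\"older regularity through the heat semigroup goes back to \citet{Tai64}. Smoothing was used to prescribe Jacobians on bounded domains by \citet{RY96} and, with the heat equation, by \citet{ASV03}. For H\"older norms, Lemma~\ref{lem:flow} is a variant of a result of \citet{NR18}. We prove all the estimates we need, taking for granted only calculus and the basic theory of smooth ordinary differential equations.

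\subsubsection*{2. Applications (Corollaries \ref{cor:nolog} and \ref{cor:inverse})}
The estimate of Theorem~\ref{thm:general} depends neither on the modulus of continuity used to define the norm nor on the dimension. The first fact removes the logarithmic factor for non-integer $\beta$. The second confirms, for operator norms, a prediction made at the end of \citet{Ste24}. We also recover the regularity of the inverse map.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} states the results and constructs the map. Section~\ref{sec:proof} proves the two theorems. Section~\ref{sec:app} proves the two corollaries, which are not used elsewhere.

\section{Preliminaries and main results}\label{sec:prelim}

\subsection{H\"older spaces}
Let $\beta=k+\alpha$ with $k\in\mathbb N_0$ and $\alpha\in[0,1)$, and let $\theta\geq0$. As in \citet{Ste24}, $\mathcal H^{\beta,\theta}_K$ is the set of $C^k$ maps on $\R^d$ each of whose components $h$ satisfies
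\[
\sum_{|\nu|\leq k}\|\partial^\nu h\|_\infty+\sum_{|\nu|=k}\sup_{x\neq y}\frac{|\partial^\nu h(x)-\partial^\nu h(y)|}{\|x-y\|^\alpha}\,\log\Big(\frac1{\|x-y\|\wedge\frac12}\Big)^{\theta}\leq K,
\]
and $\mathcal H^\beta_K:=\mathcal H^{\beta,0}_K$.

We shall compute with other norms. Call \emph{gauge} a function $\varphi:(0,\infty)\to(0,1]$ such that
\begin{equation}\label{eq:gauge}
\varphi(r)\leq\varphi(Lr)\leq L\varphi(r)\qquad\text{for all }r>0,\ L\geq1 .
\end{equation}
For a map $F$ from $\R^d$ to a finite-dimensional normed space, define recursively
\begin{equation}\label{eq:norm}
|F|_0:=\|F\|_\infty+\sup_{x\neq y}\frac{\|F(x)-F(y)\|}{\varphi(\|x-y\|)},\qquad |F|_{j+1}:=|F|_j+|\nabla F|_j ,
\end{equation}
where differentials are measured in operator norm. Thus $|F|_j=\sum_{i=0}^j\binom ji|\nabla^iF|_0$. These norms increase with $j$, are invariant under translations, and satisfy $|F(t\,\cdot)|_j\leq|F|_j$ for $t\in[0,1]$. Being sums of suprema, they obey the triangle inequality for series and integrals.

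For Theorem~\ref{thm:main} the only gauge needed is $\varphi(r)=(r\wedge1)^\alpha$. In that case $|\cdot|_k$ is equivalent to the norm defining $\mathcal H^\beta_K$.

\subsection{Additional notation}
We write $\gamma_d$ for the standard Gaussian measure on $\R^d$ and for its density, $Z$ for a random vector of law $\gamma_d$, and $T_\#\gamma_d$ for the image of $\gamma_d$ under $T$. Given $a\in C^k(\R^d,\R)$, we set
\[
\omega(\sigma):=\max_{0\leq j\leq k}\ \sup_{\|x-y\|\leq\sigma}\|\nabla^ja(x)-\nabla^ja(y)\| .
\]
Cutting a segment into $\lceil\lambda\rceil$ equal parts shows that
\begin{equation}\label{eq:subadd}
\omega(\lambda\sigma)\leq(1+\lambda)\,\omega(\sigma)\qquad\text{for all }\lambda,\sigma\geq0 .
\end{equation}

\subsection{Main results}
The following is Theorem~2 of \citet{Ste24}.

\begin{theorem}\label{thm:main}
Let $\beta\geq0$, $\theta>1$, $K>0$, and let $a\in\mathcal H^{\beta,\theta}_K$ be such that $p(x)=\exp(-\|x\|^2/2+a(x))$ is a probability density on $\R^d$. The Langevin map $T$ belongs to $C^{\lfloor\beta\rfloor+1}(\R^d,\R^d)$ and satisfies $T_\#\gamma_d=p$ and $\nabla T\in\mathcal H^\beta_C$, where $C$ depends only on $\beta,\theta,d$ and $K$.
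\end{theorem}

We prove it in the form below, which isolates the role of the logarithm: it makes an integral converge.

\begin{theorem}\label{thm:general}
Let $k\in\mathbb N_0$, $K>0$, and let $\varphi$ be a gauge. Let $a\in C^k(\R^d,\R)$ satisfy
\begin{equation}\label{eq:hyp}
|a|_k\leq K\qquad\text{and}\qquad\int_0^1\frac{\omega(\sigma)}{\varphi(\sigma)}\,\frac{d\sigma}{\sigma}\leq K ,
\end{equation}
and let $p$ be the probability density proportional to $e^a\gamma_d$. The Langevin map $T$ belongs to $C^{k+1}(\R^d,\R^d)$ and satisfies $T_\#\gamma_d=p$ and $|\nabla T|_k\leq C$, where $C$ depends only on $k$ and $K$.
\end{theorem}

\subsection{The Langevin transport map}
Let $a$ be continuous with $\|a\|_\infty\leq K$, and let $p$ be the probability density proportional to $e^a\gamma_d$. Throughout, $t\in[0,1)$ and $\sigma\in(0,1]$ are related by $\sigma^2+t^2=1$. Set
\[
f:=e^a,\qquad u_\sigma(y):=\E f(y+\sigma Z),\qquad V_t(x):=(\nabla\log u_\sigma)(tx),
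\]
and consider the equation
\begin{equation}\label{eq:ode}
\partial_tX_t(x)=V_t(X_t(x)),\qquad X_0(x)=x .
\end{equation}
This is the finite-time formulation of \citet{Dai23} and \citet{Ste24}. For $t=e^{-\tau}$, the function $x\mapsto u_\sigma(tx)$ is $P_\tau f$, where $P_\tau$ is the Ornstein--Uhlenbeck semigroup. In the variable $\tau$ the velocity is therefore $-\nabla\log P_\tau f$, which is the field of \citet{KM12}. The \emph{Langevin map} is $T:=\lim_{t\to1}X_t$. We recall the standard proof that it exists and has the right image measure.

\begin{lemma}\label{lem:transport}
Equation \eqref{eq:ode} defines smooth diffeomorphisms $X_t$ of $\R^d$ for $t\in[0,1)$. As $t\to1$, they converge uniformly to a map $T$ such that $T_\#\gamma_d=p$.
\end{lemma}

\begin{proof}
For a unit vector $w$ we have $\partial_wu_\sigma(y)=\sigma^{-1}\E[\langle Z,w\rangle f(y+\sigma Z)]$, and $u_\sigma\geq e^{-K}$. So $V$ is smooth on $[0,1)\times\R^d$ and $\|V_t\|_\infty\leq e^{2K}/\sqrt{1-t^2}$. This bound is integrable on $[0,1)$, which gives the existence of the flow and its uniform convergence.

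Let $c:=\E f(Z)$ and $\rho_t(x):=c^{-1}u_\sigma(tx)\gamma_d(x)$, so that $\rho_0=\gamma_d$. The heat equation $\partial_\sigma u_\sigma=\sigma\Delta u_\sigma$ gives
\[
\partial_t\rho_t(x)=c^{-1}\Big(\big\langle x,(\nabla u_\sigma)(tx)\big\rangle-t(\Delta u_\sigma)(tx)\Big)\gamma_d(x)=-\nabla\cdot(\rho_tV_t)(x).
\]
By Liouville's formula, $\rho_t(X_t(x))\det\nabla X_t(x)$ is then constant in $t$, that is, $(X_t)_\#\gamma_d=\rho_t$. As $t\to1$ we have $\rho_t\to p$ pointwise, with $\rho_t\leq e^{2K}\gamma_d$. Testing against bounded continuous functions yields $T_\#\gamma_d=p$.
\end{proof}

\section{Estimate on $|\nabla T|_k$}\label{sec:proof}

\subsection{General reasoning}
We first reduce the problem to a bound on the time integral of $|\nabla V_t|_k$.

\subsubsection{Products and quotients}

\begin{lemma}\label{lem:algebra}
\emph{(i)} For any bilinear product satisfying $\|vw\|\leq\|v\|\|w\|$, we have $|FG|_j\leq|F|_j|G|_j$.

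\emph{(ii)} If $u$ is real-valued with $u\geq1/M>0$ and $|u|_k\leq M$, then $|1/u|_k$ is bounded in terms of $k$ and $M$ only.
\end{lemma}

\begin{proof}
(i) For $j=0$, write $F(x)G(x)-F(y)G(y)=(F(x)-F(y))G(x)+F(y)(G(x)-G(y))$. The two terms of the Leibniz rule are again products of the allowed kind, so by induction
\[
|FG|_{j+1}\leq|F|_j|G|_j+|\nabla F|_j|G|_j+|F|_j|\nabla G|_j\leq|F|_{j+1}|G|_{j+1}.
\]
(ii) We have $|1/u|_0\leq M+M^3$. For $j<k$, the identity $\nabla(1/u)=-\nabla u/u^2$ and (i) give $|1/u|_{j+1}\leq|1/u|_j+M|1/u|_j^2$.
\end{proof}

\subsubsection{From the velocity to the flow}

\begin{lemma}\label{lem:flow}
Let $W$ be a smooth bounded vector field on $[0,b]\times\R^d$, with flow $Y_t$. Suppose that $|\nabla W_t|_k\leq g(t)$ with $\int_0^bg\leq A$. Then there is $C$, depending only on $k$ and $A$, such that for $0\leq s\leq t\leq b$,
\[
|\nabla Y_t|_k\leq C\qquad\text{and}\qquad|\nabla Y_t-\nabla Y_s|_k\leq C\int_s^tg .
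\]
\end{lemma}

\begin{proof}
The Jacobian $J_t:=\nabla Y_t$ solves the linear equation $\partial_tJ_t=B_tJ_t$, with $B_t:=(\nabla W_t)\circ Y_t$ and $J_0=\Id$. It is therefore given by the Picard series
\begin{equation}\label{eq:picard}
J_t=\Id+\sum_{n\geq1}\int_{0<s_1<\dots<s_n<t}B_{s_n}\cdots B_{s_1}\,ds_1\dots ds_n .
\end{equation}
We show by induction on $j\leq k$ that there is $c_j$, depending only on $j$ and $A$, such that
\begin{equation}\label{eq:comp}
|F\circ Y_t|_j\leq c_j|F|_j\qquad\text{for all $F$ and all $t$.}
\end{equation}
By \eqref{eq:picard}, $\|J_t\|_\infty\leq\sum_{n\geq0}A^n/n!=e^A$. So $Y_t$ is $e^A$-Lipschitz, and \eqref{eq:gauge} gives \eqref{eq:comp} for $j=0$ with $c_0=e^A$.

Assume \eqref{eq:comp} for some $j\leq k$. Then $|B_t|_j\leq c_jg(t)$, and \eqref{eq:picard} together with Lemma~\ref{lem:algebra}(i) gives $|J_t|_j\leq e^{c_jA}$. By the chain rule,
\[
|F\circ Y_t|_{j+1}=|F\circ Y_t|_j+|((\nabla F)\circ Y_t)J_t|_j\leq c_je^{c_jA}|F|_{j+1},
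\]
which completes the induction. At rank $k$ we have obtained $|B_t|_k\leq c_kg(t)$ and $|J_t|_k\leq e^{c_kA}$. The second claim follows from $J_t-J_s=\int_s^tB_vJ_v\,dv$.
\end{proof}

\subsection{Bound on the velocity}
In this subsection $a$ satisfies \eqref{eq:hyp}, and $C$ denotes constants depending only on $k$ and $K$. Set $\ell(\sigma):=\omega(\sigma)/\varphi(\sigma)$. Since $\varphi\leq1$ and $|a|_k\leq K$, we have $\omega\leq\ell\leq K$.

\subsubsection{A linear heat estimate}

\begin{lemma}\label{lem:heat}
For $i\in\{1,2,3\}$, $0\leq j\leq k$ and $\sigma\in(0,1]$, we have $\|\nabla^{i+j}u_\sigma\|_\infty\leq C\omega(\sigma)\sigma^{-i}$.
\end{lemma}

\begin{proof}
Fix a unit vector $w$ and let $h:=\partial_w^jf$. It is equal to $e^a$ times a universal polynomial in $\partial_wa,\dots,\partial_w^ja$. It is thus a $C$-Lipschitz function of $(a,\partial_wa,\dots,\partial_w^ja)\in[-K,K]^{j+1}$, so that $|h(x)-h(y)|\leq C\omega(\|x-y\|)$.

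Write $Z=\xi w+Z'$, where $\xi:=\langle Z,w\rangle$ is a standard Gaussian variable independent of $Z'$. Let $H_1(\xi)=\xi$, $H_2(\xi)=\xi^2-1$ and $H_3(\xi)=\xi^3-3\xi$. We put $j$ derivatives on $f$ and $i$ derivatives on the Gaussian kernel, and then use $\E H_i(\xi)=0$:
\[
\partial_w^{i+j}u_\sigma(x)=\sigma^{-i}\,\E\big[H_i(\xi)h(x+\sigma Z)\big]=\sigma^{-i}\,\E\Big[H_i(\xi)\big(h(x+\sigma Z'+\sigma\xi w)-h(x+\sigma Z')\big)\Big].
\]
By \eqref{eq:subadd}, the absolute value of the right-hand side is at most $C\sigma^{-i}\omega(\sigma)\,\E[|H_i(\xi)|(1+|\xi|)]$. This concludes the proof since, by polarization, a symmetric $n$-linear form $S$ satisfies $\|S\|\leq\frac{n^n}{n!}\sup_{\|w\|=1}|S(w,\dots,w)|$.
\end{proof}

\subsubsection{Bounding $|\nabla V_t|_k$}

\begin{proposition}\label{prop:velocity}
For all $t\in[0,1)$, we have $|\nabla V_t|_k\leq C\,t\,\ell(\sigma)/\sigma^2$.
\end{proposition}

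\begin{proof}
Let $i\in\{1,2\}$, $j\leq k$ and $F:=\nabla^{i+j}u_\sigma$. Lemma~\ref{lem:heat} bounds both $F$ and $\nabla F$. Hence, for $r=\|x-y\|>0$,
\[
\|F(x)-F(y)\|\leq C\,\frac{\omega(\sigma)}{\sigma^i}\Big(1\wedge\frac r\sigma\Big)\leq C\,\frac{\omega(\sigma)}{\sigma^i}\,\frac{\varphi(r)}{\varphi(\sigma)},
\]
where the last step is \eqref{eq:gauge}. As also $\|F\|_\infty\leq C\ell(\sigma)\sigma^{-i}$, summing over $j$ gives
\[
|\nabla u_\sigma|_k\leq C\ell(\sigma)/\sigma\qquad\text{and}\qquad|\nabla^2u_\sigma|_k\leq C\ell(\sigma)/\sigma^2 .
\]
Next, the exponential series and Lemma~\ref{lem:algebra}(i) give $|f|_k\leq e^K$. Since $u_\sigma$ is an average of translates of $f$, we have $|u_\sigma|_k\leq e^K$ and $u_\sigma\geq e^{-K}$, so $|1/u_\sigma|_k\leq C$ by Lemma~\ref{lem:algebra}(ii). Therefore
\[
|\nabla^2\log u_\sigma|_k\leq|1/u_\sigma|_k\,|\nabla^2u_\sigma|_k+|1/u_\sigma|_k^2\,|\nabla u_\sigma|_k^2\leq C\,\frac{\ell(\sigma)+\ell(\sigma)^2}{\sigma^2}\leq C\,\frac{\ell(\sigma)}{\sigma^2}.
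\]
The result follows from $\nabla V_t(x)=t\,(\nabla^2\log u_\sigma)(tx)$.
\end{proof}

\subsection{Putting the estimates together}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $g(t)$ be the bound in Proposition~\ref{prop:velocity}. As $t\,dt=-\sigma\,d\sigma$, assumption \eqref{eq:hyp} gives
\[
\int_0^1g(t)\,dt=C\int_0^1\ell(\sigma)\,\frac{d\sigma}{\sigma}\leq CK .
\]
Apply Lemma~\ref{lem:flow} on $[0,b]$ for every $b<1$. It shows that $|\nabla X_t|_k\leq C$ and that $\nabla X_t$ is Cauchy for $|\cdot|_k$ as $t\to1$. The convergence $X_t\to T$ of Lemma~\ref{lem:transport} thus holds uniformly for all derivatives up to order $k+1$. Hence $T\in C^{k+1}$ and $|\nabla T|_k\leq C$, while $T_\#\gamma_d=p$ by Lemma~\ref{lem:transport}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here constants may depend on $\beta,\theta,d$ and $K$. Take $k=\lfloor\beta\rfloor$, $\alpha=\beta-k$ and $\varphi(r)=(r\wedge1)^\alpha$. We claim that
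\[
\omega(\sigma)\leq C\varphi(\sigma)\log\Big(\frac1{\sigma\wedge\frac12}\Big)^{-\theta}\qquad\text{for all }\sigma>0 .
\]
For the derivatives of order $k$, this follows from their boundedness and from the assumed modulus of continuity. The derivatives of lower order are bounded and Lipschitz, and $\sigma\wedge1$ is dominated by the right-hand side because $\alpha<1$. The claim implies $|a|_k\leq C$ and, as $\theta>1$, that the integral in \eqref{eq:hyp} is at most $C$. Theorem~\ref{thm:general} then gives $T\in C^{k+1}$, $T_\#\gamma_d=p$ and $|\nabla T|_k\leq C$. Since $\varphi(r)\leq r^\alpha$, this yields $\nabla T\in\mathcal H^\beta_C$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Removing the logarithm for non-integer exponents}
To compare the values of $\nabla^{k+1}T$ at two given points, we may choose a gauge adapted to their distance. This plays the role of the usual splitting of scales in Schauder theory.

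\begin{corollary}\label{cor:nolog}
If $\beta$ is not an integer, Theorem~\ref{thm:main} also holds with $\theta=0$.
\end{corollary}

\begin{proof}
Now $\alpha\in(0,1)$ and $\omega(\sigma)\leq C(\sigma\wedge1)^\alpha$. For $\delta>0$, consider the gauge
\[
\varphi_\delta(r):=1\wedge\big(\delta^\alpha(1+r/\delta)\big).
\]
It satisfies $\varphi_\delta(r)\geq(r\wedge1)^\alpha$, so $|a|_k\leq C$ for this gauge. Moreover, with $\sigma=\delta v$,
\[
\int_0^1\frac{\sigma^\alpha}{\varphi_\delta(\sigma)}\,\frac{d\sigma}\sigma\leq\int_0^1\sigma^{\alpha-1}d\sigma+\int_0^\infty\frac{v^{\alpha-1}}{1+v}\,dv<\infty .
\]
Neither these bounds nor the map $T$ depend on $\delta$. By Theorem~\ref{thm:general}, the derivatives of $T$ of orders $1$ to $k+1$ are bounded by $C$, and
\[
\|\nabla^{k+1}T(x)-\nabla^{k+1}T(y)\|\leq C\varphi_\delta(\|x-y\|)\qquad\text{for all $x\neq y$ and all $\delta>0$.}
\]
For $\delta=\|x-y\|$, the right-hand side is at most $2C\|x-y\|^\alpha$.
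\end{proof}

\subsection{Regularity of the inverse map}
For $a\in\mathcal H^{\beta,\theta}_K$ with $\theta>1$, the next bound appears in the proof of Corollary~1 of \citet{Ste24}.

\begin{corollary}\label{cor:inverse}
In Theorem~\ref{thm:general}, $T$ is a $C^{k+1}$ diffeomorphism of $\R^d$ and $|\nabla(T^{-1})|_k\leq C$, with $C$ depending only on $k$ and $K$. In particular $\nabla(T^{-1})\in\mathcal H^\beta_C$ in Theorem~\ref{thm:main} and in Corollary~\ref{cor:nolog}.
\end{corollary}

\begin{proof}
For $t<1$, $X_t^{-1}$ is the flow at time $t$ of the field $W_s=-V_{t-s}$, so Lemma~\ref{lem:flow} gives $|\nabla(X_t^{-1})|_k\leq C$. Letting $t\to1$, we get $\|T(x)-T(y)\|\geq\|x-y\|/C$. Hence $T$ is injective, its differential is invertible, and its image is open and closed. It is therefore a $C^{k+1}$ diffeomorphism of $\R^d$.

For $1\leq j\leq k+1$, the differential $\nabla^j(X_t^{-1})$ at $X_t(x)$ is a fixed continuous function of $(\nabla X_t(x))^{-1}$ and of $\nabla^2X_t(x),\dots,\nabla^jX_t(x)$. It thus converges to $\nabla^j(T^{-1})$ at $T(x)$. Gauges are continuous by \eqref{eq:gauge}, so the bounds on $X_t^{-1}$, read at the points $X_t(x)$ and $X_t(y)$, pass to the limit. The last assertion follows by choosing the same gauges as before.
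\end{proof}

\section*{Future directions}
The proof relies on the boundedness of $a$, which keeps $u_\sigma$ away from zero. It does not cover unbounded perturbations, nor the targets supported on a ball considered in Theorem~3 of \citet{Ste24}. It would be interesting to know whether a weighted version of the norms \eqref{eq:norm} can treat them as briefly. We have also made no attempt to optimize the dependence of the constants on $k$ and $K$.

\end{document}
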